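\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\pp}[1]{{\mathfrak #1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\fitt}{\operatorname{Fitt}_0}

\newtheorem{lemma}{Lemma}[section]
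\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\title{\sc Colengths of Modules and of Their Fitting Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a submodule of finite colength in a free module $F$ over a
regular local ring $R$ of dimension $d\geq 1$, and let $I=\fitt(F/M)$. If
$M$ is its own minimal reduction, then $M$ and $I$ have the same colength,
namely the Buchsbaum-Rim multiplicity of $M$. We compare the two colengths
for arbitrary $M$. For $R$ equicharacteristic or unramified, we prove that
$\ell(F/M)\leq\ell(R/I)$ holds for all $M$ if and only if $d\leq 3$. The
proof in dimension three combines linkage of modules with Hilbert schemes of
points in the plane. Over every regular local ring we obtain
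$\ell(F/M)\leq(2d-1)\,\ell(R/I)$ from a Brian\c{c}on-Skoda theorem for ideals
of maximal minors, and we show that no factor independent of $d$ suffices.
\end{abstract}

\maketitle

Let $(R,\pp m)$ be a regular local ring of dimension $d\geq 1$, and let $M$
be a submodule of finite colength in a free module $F$ of rank $r$. The usual
way to turn a question about $M$ into a question about ideals is to pass to
the Fitting ideal $I=\fitt(F/M)$. This rests on the formula
\begin{equation}\label{eq:BR}
\br(M)=\ell(F/U)=\ell(R/\fitt(F/U))
\end{equation}
for the Buchsbaum-Rim multiplicity, where $U$ is a reduction of $M$ with
$r+d-1$ generators (\cite{BR}, \cite{BV}). Chan, Liu and Ulrich~\cite{CLU}
combine (\ref{eq:BR}) with linkage to write $\br(M)$ in terms of
Hilbert-Samuel multiplicities when $d=2$.

The second equality in (\ref{eq:BR}) fails for $M$ in place of $U$, as
$M=\pp mF$ shows. In this paper we study what can be expected to remain of
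it, the inequality
\begin{equation}\label{eq:main}
\ell(F/M)\leq \ell(R/\fitt(F/M)).
\end{equation}
The question of which rings satisfy (\ref{eq:main}) is raised by
Baran~\cite{Ba}, who proves it for the group ring $\mathbb Z_p[G]$ of an
abelian group whose order is not divisible by $p^2$. Over two-dimensional
regular local rings, Kodiyalam and Mohan~\cite{KM} show that
$\ell(R/I)-\ell(F/M)=\e(I)-\br(M)$ for integrally closed $M$. Hayasaka and
Kodiyalam~\cite{HK} show that in general the left side is at most the right
side. For a power series ring in two variables over a field, (\ref{eq:main})
follows by semicontinuity from the irreducibility of the variety of commuting
pairs of matrices~\cite{MT}. That argument breaks down in dimension three,
where there are modules of finite length that cannot be smoothed~\cite{I1}.

Call $R$ {\em unramified} if it contains a field or if its residue
characteristic does not lie in $\pp m^2$. Our main result is the following:
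{\em over an unramified regular local ring of dimension $d\geq1$, inequality
$(\ref{eq:main})$ holds for all $M$ if and only if $d\leq 3$}
(Theorems~\ref{dimthree} and~\ref{dimfour}). In particular it holds over the
Iwasawa algebra $\mathbb Z_p[[T_1,T_2]]$. The counterexample in dimension
four also shows that Baran's theorem does not extend to all finite abelian
groups (Corollary~\ref{groupring}).

We then measure the failure of (\ref{eq:main}) in higher dimension. Over
every regular local ring, and in every rank,
\[
\ell(F/M)\leq (2d-1)\,\ell(R/\fitt(F/M)),
\]
see Theorem~\ref{linear}. This comes from Theorem~\ref{BS}, which places the
integral closure of $I$ inside the ideal of maximal minors of $r-d+1$ general
elements of $M$. By Theorem~\ref{unbounded}, the factor $2d-1$ cannot be
replaced by a constant multiple of $d^{\alpha}$ with $\alpha<1/3$. We do not
determine the exact order of growth, and we do not decide (\ref{eq:main}) for
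ramified rings of dimension two or three.

Section~\ref{background} collects the results that we quote.
Section~\ref{three} proves (\ref{eq:main}) in dimension at most three. The
idea is to write $F/M$ as a specialization of a module over a normal domain
that is locally cyclic in codimension one. Section~\ref{alldim} treats
arbitrary dimension, and Section~\ref{examples} contains the counterexamples.

\section{Reductions, Buchsbaum-Rim Complexes and Hilbert Schemes}
\label{background}

All rings are Noetherian. We write $I_t(\varphi)$ for the ideal of $t$ by $t$
minors of a matrix $\varphi$, and $\overline I$ for the integral closure of
an ideal $I$. Fitting ideals commute with base change, and
$\fitt(L)\subset\Ann L$, with equality if $L$ is cyclic. The zero module
counts as cyclic. Over a local ring with infinite residue field, a property
holds for {\em general} linear combinations of given elements if it holds
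whenever the residue classes of the coefficients lie in a suitable nonempty
Zariski open set.

\begin{theorem}[Rees \cite{Re}]\label{Rees}
Let $R$ be a local ring of dimension $d\geq1$ with infinite residue field,
and let $M$ have finite colength in a free module $F$ of rank $r$. Then
$r+d-1$ general linear combinations of any finite generating set of $M$
generate a reduction of $M$. In particular they generate a submodule of
finite colength in $F$.
\end{theorem}

\begin{theorem}[Buchsbaum-Rim \cite{BR}, Bruns-Vetter \cite{BV}]\label{thmBR}
Let $\varphi$ be an $r$ by $r+c-1$ matrix over a ring $B$ such that
$I_r(\varphi)$ is a proper ideal of grade at least $c\geq 1$.
\begin{itemize}
\item[(a)] The Buchsbaum-Rim complex is a free resolution of $\coker\varphi$
of length $c$. For $c=3$ its modules have ranks $r$, $r+2$, $r+2$, $r$.
\item[(b)] If $B$ is a Cohen-Macaulay local ring of dimension $c$, then
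$\ell(\coker\varphi)=\ell(B/I_r(\varphi))$.
\end{itemize}
\end{theorem}

For the Buchsbaum-Rim and Eagon-Northcott complexes, the Hilbert-Burch
theorem and the acyclicity lemma we refer to~\cite{E}. Let $\Hilb^n$ denote
the Hilbert scheme of subschemes of length $n\geq1$ of the affine plane.

\begin{theorem}\label{Hilb}
Over an algebraically closed field of any characteristic, the following hold.
\begin{itemize}
\item[(a)] {\rm (Fogarty \cite{Fo})} $\Hilb^n$ is smooth and irreducible of
dimension $2n$.
\item[(b)] {\rm (Brian\c{c}on \cite{Br}, Iarrobino \cite{I2}, Premet
\cite{P})} The subschemes supported at a given point form an irreducible
variety of dimension $n-1$.
\end{itemize}
\end{theorem}

In (b) the non-Gorenstein subschemes form a proper closed subset, which
therefore has dimension at most $n-2$. It is empty for $n\leq2$.

\begin{theorem}[Bhatt \cite{Bh}]\label{Bhatt}
If $R$ is a regular ring and $Y\to\Spec R$ is proper and surjective, then
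$R\to\mathbf R\Gamma(Y,\cO_Y)$ has a left inverse in the derived category
of~$R$.
\end{theorem}

We use this only for blow-ups, where it also follows from the
pseudo-rationality of regular rings ({\em cf.}~\cite{MMRS}).

\section{Colength and the Fitting Ideal in Dimension Three}\label{three}

In this section we prove (\ref{eq:main}) for unramified rings of dimension at
most three. The proof takes place in the following setting.

\begin{assumption}\label{assume}
Let $V$ be a complete discrete valuation ring with uniformizer $z$ and
infinite residue field $k$. Let $R=V[[X]]$, where $X$ stands for one variable
$x$ or for two variables $x,y$. Let $L$ be an $R$-module of finite length.
\end{assumption}

\begin{definition}\label{model}
A {\em base} is a complete normal local domain $S$ together with local
homomorphisms $V\to S\to V$ whose composite is the identity. Thus $S$ has
residue field $k$, and $S[[X]]\otimes_SV=R$. A {\em model} of $L$ consists of
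a base $S$ and an $S[[X]]$-module $\cL$ such that
\begin{itemize}
\item[(i)] $\cL\otimes_SV\cong L$ as $R$-modules;
\item[(ii)] as an $S$-module, $\cL$ is the cokernel of a square matrix;
\item[(iii)] $\cL_Q$ is a cyclic $S[[X]]_Q$-module for every prime $Q$ of
$S[[X]]$ with $\height(Q\cap S)\leq1$.
\end{itemize}
\end{definition}

By (i), the determinant of the matrix in (ii) has nonzero image in $V$. So
$\cL$ is a torsion $S$-module. We will often use the complete form of
Nakayama's Lemma: a finitely generated $S[[X]]$-module $\cN$ is finite over
$S$ as soon as $\cN\otimes_Sk$ has finite length.

\begin{lemma}\label{hartogs}
If $L$ has a model, then $\ell(L)\leq\ell(R/\fitt(L))$.
\end{lemma}

\begin{proof}
Let $\delta\in S$ be the determinant of the matrix in (ii), and set
$\cA=S[[X]]/\fitt^{S[[X]]}(\cL)$. Then $\cA\otimes_SV=R/\fitt(L)$, so $\cA$
is finite over $S$. It has the same support as $\cL$.

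Let $\pp p$ be a prime of height one in $S$. By (iii) we have
$\cA_Q\cong\cL_Q$ for all primes $Q$ over $\pp p$. Hence $\cA_{\pp p}$ and
$\cL_{\pp p}$ have the same finite length over the discrete valuation ring
$S_{\pp p}$, that is, $\fitt^S(\cA)_{\pp p}=\delta S_{\pp p}$. Since $S$ is
normal, it follows that
\[
\fitt^S(\cA)\subset\delta S=\fitt^S(\cL).
\]
Specializing to $V$ gives $\fitt^V(R/\fitt(L))\subset\fitt^V(L)$. Over $V$,
the length of a module is the colength of its Fitting ideal. Lengths over $V$
and over $R$ agree, and the assertion follows.
\end{proof}

The bases we need are obtained from parameter spaces.

\begin{lemma}\label{base}
Let $\Gamma$ be an integral scheme, flat and of finite type over $V$, with
generic fiber of dimension $h$. Let $\gamma\colon\Spec V\to\Gamma$ be a
section whose generic point lies in the normal locus of $\Gamma$. Let
$\Sigma\subset\Gamma$ be a closed subset whose two fibers over $V$ have
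dimension at most $h-2$. Then there are a base $S$ and a $V$-morphism
$\Spec S\to\Gamma$ that extends $\gamma$ and maps no prime of height at most
one into $\Sigma$.
\end{lemma}

\begin{proof}
As $V$ is excellent, the normalization $\Gamma'\to\Gamma$ is finite. The
generic point of $\gamma$ lifts to $\Gamma'$, hence so does $\gamma$. Let $S$
be the completed local ring of $\Gamma'$ at the closed point of the lift. It
is a normal domain by excellence, and the lift gives $S\to V$.

By flatness, a prime of height at most one in $S$ maps to a point
$\xi\in\Gamma'$ with $\dim\cO_{\Gamma',\xi}\leq1$. By the dimension formula,
$\kappa(\xi)$ has transcendence degree at least $h-1$ over the residue field
of the image of $\xi$ in $\Spec V$. The same holds for the image of $\xi$ in
$\Gamma$, which therefore lies outside $\Sigma$.
\end{proof}

The two-dimensional case shows the method in its simplest form.

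\begin{lemma}\label{dimtwo}
If $R=V[[x]]$, then $L$ has a model.
\end{lemma}

\begin{proof}
Write $L=N/N'$ with $N=(V[x]/(x^t))^r$. The modules $N$ and $N'$ are
$V$-free of the same rank $n$. The inclusion and the two actions of $x$ give
a triple $\gamma=(g,A,A')$ of $n$ by $n$ matrices over $V$ with $Ag=gA'$ and
$\det g\neq0$. In the affine space of all triples over $V$, let $\Gamma$ be
the closure of the smooth locally closed subscheme on which $g$ is invertible
and $A'=g^{-1}Ag$. Here $h=2n^2$. On all of $\Gamma$ we have $Ag=gA'$, and
$A$ and $A'$ have the same characteristic polynomial.

Over an algebraically closed field, the matrices $g$ of corank $j$ form a
variety of dimension $n^2-j^2$. For each of them the solutions of $Ag=gA'$
form a vector space of dimension $n^2+j^2$, which maps linearly onto
$\End(\coker g)\times\End(\ker g)$. The characteristic polynomials of $A$ and
$A'$ agree exactly when those of the two induced endomorphisms do, and this
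is a condition of codimension $j$. So the locus $\Sigma\subset\Gamma$ where
$g$ has corank at least two has fibers of dimension at most $h-2$.

Take $S$ from Lemma~\ref{base}. Let $\cL$ be the cokernel of $g$ over $S$,
with $x$ acting as $A$. This is an $S[[x]]$-module because $A$ is nilpotent
modulo the maximal ideal of $S$, and it is a model of $L$.
\end{proof}

From now on $R=V[[x,y]]$. We first construct models for modules that arise
from two curves meeting at the origin. The dimension count below is of the
kind used to prove that the Hilbert-Chow morphism is semismall.

\begin{lemma}\label{twocurves}
Let $J$ and $J_1$ be proper ideals of $R$ such that $C=R/J$ and $C_1=R/J_1$
are finite free $V$-modules and $J+J_1$ is $\pp m$-primary. Let
$\omega=\Hom_V(C,V)$, and let $w\in\omega$ be an element with
$\ell(\omega/Rw)<\infty$. Then $\omega/J_1w$ has finite length and has a
model.
\end{lemma}

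\begin{proof}
The length is finite since $J+J_1$ annihilates $Rw/J_1w$. Let $n$ and $n_1$
be the ranks of $C$ and $C_1$ over $V$. Then $C_2=R/(J\cap J_1)$ is $V$-free
of rank $n+n_1$. These three algebras are quotients of $V[x,y]$, so they
define a $V$-point $\gamma$ of
\[
\Hilb^n\times_V\Hilb^{n_1}\times_V\Hilb^{n+n_1}.
\]
In the generic fiber consider the triples $(Z,Z_1,Z\cup Z_1)$ with
$Z\cap Z_1=\emptyset$. By Theorem~\ref{Hilb}(a) they form a smooth
irreducible locally closed subscheme of dimension $h=2(n+n_1)$. It contains
the generic point of $\gamma$, because $J+J_1$ contains a power of $z$. Let
$\Gamma$ be its closure. Let $\Sigma\subset\Gamma$ be the closed set of
triples $(Z,Z_1,Z_2)$ for which $Z$ is not Gorenstein.

We claim that the fibers of $\Sigma$ have dimension at most $h-2$. At every
geometric point of $\Gamma$, the scheme $Z_2$ contains $Z$ and $Z_1$, and its
cycle is the sum of their cycles. Indeed these conditions are closed, the
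last one by the Hilbert-Chow morphism. Fix the list of the pairs $(a,b)$ of
lengths of $Z$ and $Z_1$ at the points $p$ of $Z_2$; there are finitely many
such lists. We use Theorem~\ref{Hilb}(b) to bound the number of parameters
for $p$ and the parts of the three schemes supported at $p$.
\begin{itemize}
\item If $a,b>0$, this number is at most
\[
2+(a-1)+(b-1)+(a+b-1)=2(a+b)-1 .
\]
If $Z$ is not Gorenstein at $p$, it is at most $2(a+b)-2$.
\item If $b=0$, then $Z_2=Z$ at $p$, and the number is at most $a+1\leq2a$.
If $Z$ is not Gorenstein at $p$, then $a\geq3$, so $a+1\leq 2a-2$.
\item If $a=0$, the number is at most $b+1\leq2b$.
\end{itemize}
Summing over $p$ proves the claim.

Take $S$ from Lemma~\ref{base}. The universal families give finite free
$S$-algebras $\cC$, $\cC_1$, $\cC_2$ that specialize to $C$, $C_1$, $C_2$.
They are quotients of $S[[x,y]]$, since their closed fibers are supported at
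the origin, and $\cC_2$ maps onto $\cC$ and $\cC_1$. Lift $w$ to
$\widetilde w\in\Hom_S(\cC,S)$, and let $\cL$ be the cokernel of the
composite
\[
\ker(\cC_2\to\cC_1)\longrightarrow\cC
\stackrel{\widetilde w}{\longrightarrow}\Hom_S(\cC,S).
\]
Source and target are $S$-free of rank $n$, which gives (ii). The source
specializes to $J_1/(J\cap J_1)$, which gives (i). If $\pp p\subset S$ has
height at most one, then $\cC\otimes_S\kappa(\pp p)$ is Gorenstein. Hence
$\Hom_S(\cC,S)$ is cyclic at every prime over $\pp p$, and so is its quotient
$\cL$. This is (iii).
\end{proof}

To reach all modules we use linkage. For $K$ of finite length write
$K^\vee=\Ext^3_R(K,R)$; this is an exact duality. We call $L'$ a {\em link}
of $L$ if there is an exact sequence
\begin{equation}\label{eq:link}
0\longrightarrow K\longrightarrow P\longrightarrow L\longrightarrow0
\end{equation}
with $L'\cong K^\vee$, where $P$ has finite length and is presented by an $r$
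by $r+2$ matrix for some $r$. By Theorem~\ref{thmBR}(a), $P^\vee$ has such a
presentation as well. Dualizing (\ref{eq:link}) thus shows that $L$ is a link
of $L'$. This is the Buchsbaum-Rim linkage studied by Filippini and
Guerrieri~\cite{FG}; see also Nagel~\cite{N}. The next lemma adapts the
classical technique of lifting a link and making it generic
({\em cf.}~\cite{HU}).

\begin{lemma}\label{linklemma}
If $L$ has a model, then so does every link of $L$.
\end{lemma}

\begin{proof}
We first note that a nonzero $S[[x,y]]$-module $\cN$ that is finite over a
base $S$ satisfies
\begin{equation}\label{eq:pd}
\pd_{S[[x,y]]}\cN=\pd_S\cN+2 .
\end{equation}
If the left side is finite, then so is the right side, by flatness. If the
right side is finite, the equality follows from the spectral sequence
\[
\Tor_i^{k[[x,y]]}(\Tor_j^S(\cN,k),k)\Longrightarrow
\Tor_{i+j}^{S[[x,y]]}(\cN,k),
\]
because the modules $\Tor_j^S(\cN,k)$ have finite length.

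Let $(S,\cL)$ be a model of $L$. Consider a sequence (\ref{eq:link}) with
$P=\coker\varphi$, where $\varphi$ is $r$ by $r+2$; we may assume $P\neq0$.
The surjection $R^r\to L$ lifts to a surjection $S[[X]]^r\to\cL$. Let
$\Theta$ be an $r$ by $m$ matrix whose columns generate its kernel. Then
$\varphi$ is the specialization of $\Theta T_0$ for some $m$ by $r+2$ matrix
$T_0$ over $S[[X]]$. Let $T$ be an $m$ by $r+2$ matrix of variables, and make
$S'=S[[T]]$ a base by sending $T$ to zero. Put $B=S'[[X]]$ and
\[
\Phi=\Theta(T_0+T),\qquad \cP=\coker\Phi,\qquad
\cK=\ker(\cP\to\cL\otimes_{S[[X]]}B),
\]
where the last map is the natural surjection. We show that $S'$ and
$\cL'=\Ext^3_B(\cK,B)$ form a model of $K^\vee$.

The ring $B/I_r(\Phi)$ specializes to $R/I_r(\varphi)$, which has finite
length. So it is finite over $S'$, and its Fitting ideal over $S'$ is
nonzero. Hence $I_r(\Phi)$ contains monic polynomials $f_1(x)$, $f_2(y)$ over
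$S'$ and a nonzero element $\sigma\in S'$. The first two form a regular
sequence on the closed fiber $k[[x,y]]$. Thus they form a $B$-regular
sequence with $S'$-flat quotient, and $\sigma$ is regular on that quotient.
So $I_r(\Phi)$ has grade at least three, and $\pd_B\cP\leq3$ by
Theorem~\ref{thmBR}(a). By (\ref{eq:pd}) we have $\pd_B(\cL\otimes B)\leq3$,
and therefore $\pd_B\cK\leq3$.

All three modules are annihilated by $I_r(\Phi)$. If we tensor their free
resolutions of length three with $R$, the homology has finite length, so the
complexes stay acyclic by the acyclicity lemma. It follows that
$\cK\otimes_BR\cong K$, and then that $\cL'\otimes_BR\cong K^\vee$. This is
(i). The dual of the resolution of $\cK$ resolves $\cL'$, and $\cL'$ is a
finite torsion $S'$-module. So $\pd_{S'}\cL'\leq1$ by (\ref{eq:pd}), which
gives (ii).

For (iii), let $Q$ be a prime of $B$ with $\height(Q\cap S')\leq1$. We may
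assume that $Q\supset I_r(\Phi)$. Then $B/Q$ is finite over $S'/(Q\cap S')$,
so $\dim B/Q\geq\dim S'-1$ and $\height Q\leq3$.

We claim that $Q\not\supset I_{r-1}(\Phi)$. This is clear for $r=1$, so let
$r\geq2$, and put $\pp q=Q\cap S[[X]]$. By flatness,
$\height(\pp q\cap S)\leq1$. Thus $\cL_{\pp q}$ is cyclic, and some $r-1$
rows of $\Theta$ are linearly independent over $\kappa(\pp q)$. The
corresponding rows of $\Phi$ form, after an affine change of variables in
$\kappa(\pp q)[T]$, a generic $r-1$ by $r+2$ matrix. Hence
$I_{r-1}(\Phi)\kappa(\pp q)[T]$ has height at least four. On the other hand,
$Q\cap S[[X]][T]$ has height at most three by flatness, and so does the prime
of $\kappa(\pp q)[T]$ that it defines. The claim follows.

By the claim, $\cP_Q$ is the quotient of $B_Q$ by three elements, which form
a regular sequence. So $\Ext^3_B(\cP,B)_Q$ is cyclic. It maps onto $\cL'_Q$
because $\Ext^4_B(\cL\otimes B,B)=0$. This proves (iii).
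\end{proof}

Two links now suffice. They are the analogue of a basic double
link~\cite{LR}.

\begin{theorem}\label{allmodels}
With assumptions as in $\ref{assume}$, the module $L$ has a model.
\end{theorem}

\begin{proof}
By Lemma~\ref{dimtwo} we may assume $R=V[[x,y]]$, and also $L\neq0$. Write
$L=F/M$ with $F$ free of rank $r$ and $M\subset\pp mF$. Applying
Theorem~\ref{Rees} over $R$ and over $R/(z)$, we find
$u_1,\dots,u_{r+1},w\in M$ such that, with $U=\sum Ru_i$, both $F/(U+Rw)$ and
$F/(U+zF)$ have finite length.

Let $J=\fitt(F/U)$. Since $J+(z)$ is $\pp m$-primary, the Hilbert-Burch
theorem shows that $C=R/J$ is Cohen-Macaulay of dimension one with parameter
$z$. So $C$ is finite and free over $V$, and
\[
F/U\cong\Ext^2_R(C,R)\cong\Hom_V(C,V)=\omega .
\]
Put $N=M/U\subset\omega$, so that $L=\omega/N$, and regard $w$ as an element
of $N$. As $\omega/Rw$ has finite length, comparing ranks over $V$ shows that
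$C\to Rw$ is an isomorphism. Choose a power $a_0$ of $z$ with
$a_0\omega\subset\pp mw$. Since $w\in N$, we can write
\[
a_0N=(a_0,a_1,\dots,a_s)\,w
\qquad\text{with } s\geq1 \text{ and all } a_i\in\pp m .
\]
The $s$ by $s+1$ matrix
\[
\psi_0=\begin{pmatrix} a_1&a_0&&\\ \vdots&&\ddots&\\ a_s&&&a_0\end{pmatrix}
\]
has $I_s(\psi_0)=a_0^{s-1}(a_0,\dots,a_s)$. Modulo $z$, its columns together
with $JR^s$ generate a module of finite colength. Theorem~\ref{Rees} over
$R/(z)$ therefore gives an invertible matrix $G$, and a matrix $\Psi$ with
entries in $J$, such that $J_1=I_s(\psi_0G+\Psi)$ is $\pp m$-primary modulo
$z$. As before, $R/J_1$ is finite and free over $V$. Moreover
$J_1C=I_s(\psi_0)C$. So $J+J_1$ contains $a_0^s$ and is $\pp m$-primary, and
\[
J_1w=a_0^sN .
\]
By Lemma~\ref{twocurves}, the module $\omega/a_0^sN$ has a model.

Finally consider the exact sequences
\begin{gather*}
0\longrightarrow a_0^sN/Ra_0^sw\longrightarrow\omega/Ra_0^sw
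\longrightarrow\omega/a_0^sN\longrightarrow0,\\
0\longrightarrow N/Rw\longrightarrow\omega/Rw\longrightarrow L
\longrightarrow0 .
\end{gather*}
Both middle terms have finite length and are presented by $r$ by $r+2$
matrices. The left terms are isomorphic, since $a_0$ is regular on $\omega$.
Thus $\omega/a_0^sN$ and $L$ have a common link, and two applications of
Lemma~\ref{linklemma} finish the proof.
\end{proof}

\begin{theorem}\label{dimthree}
Let $R$ be an unramified regular local ring with $1\leq\dim R\leq3$. Then
every $R$-module $L$ of finite length satisfies
\[
\ell(L)\leq\ell(R/\fitt(L)).
\]
\end{theorem}

\begin{proof}
In dimension one equality holds. Otherwise the Cohen structure theorem gives
$\widehat R\cong V_0[[X]]$ for a complete discrete valuation ring $V_0$ with
uniformizer $z$. Let $V$ be the completion of $V_0[t]_{(z)}$. The map
$R\to V[[X]]$ is flat and its closed fiber is a field, so it preserves both
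lengths. Now apply Theorem~\ref{allmodels} and Lemma~\ref{hartogs}.
\end{proof}

\begin{remark}
It is not enough that $R$ be a Cohen-Macaulay ring of positive dimension and
embedding dimension three. Over $k[[x,y,z]]/(xy,xz,yz)$, the cokernel $L$ of
$\left(\begin{smallmatrix}x&y&z\\y&z&x\end{smallmatrix}\right)$ has Fitting
ideal $\pp m^2$, of colength $4$, while $\ell(L/\pp m^2L)=5$.
\end{remark}

\section{A Bound in Every Dimension}\label{alldim}

In this section $R$ may be ramified. For $d=2$, the maximal minors of $r-1$
general elements of $M$ generate the first link in the multiplicity formula
of~\cite{CLU}. We show that the corresponding ideal in dimension $d$ contains
the integral closure of the Fitting ideal. The proof follows the method by
which Ma, McDonald, R.G. and Schwede~\cite{MMRS} treat powers of an ideal: an
Eagon-Northcott complex is compared with an exact complex on a blow-up. For a
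different determinantal form of the Brian\c{c}on-Skoda theorem see
Andersson~\cite{A}.

\begin{theorem}\label{BS}
Let $R$ be a regular local ring of dimension $d\geq1$ with infinite residue
field. Let $M$ be a submodule of $F=R^r$, where $r\geq d$, and assume that
$I=\fitt(F/M)\neq0$. Set $s=r-d+1$. Then for general $u_1,\dots,u_s\in M$,
\[
\overline I\subset I_s(u_1|\cdots|u_s).
\]
In particular $\overline I\subset\operatorname{Fitt}_{d-1}(F/M)$.
\end{theorem}

\begin{proof}
Let $Y$ be the blow-up of $\overline I$, so that $I\cO_Y=\overline I\cO_Y$ is
invertible. Let $\cE$ be the subsheaf of $F_Y=F\otimes\cO_Y$ generated by
$M$. Locally on $Y$, the ideal $I\cO_Y$ is generated by the determinant of
$r$ elements of $M$. By Cramer's rule these elements form a basis of $\cE$.
So $\cE$ is locally free of rank $r$, and $\bigwedge^r\cE=\overline I\cO_Y$
inside $\bigwedge^rF_Y=\cO_Y$.

The closed fiber of $Y$ has dimension at most $d-1$, and $M/\pp mM$ generates
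the restriction of $\cE$ to it. At a given point, linear dependence of $s$
sections is a condition of codimension $r-s+1=d$. Hence general
$u_1,\dots,u_s$ are linearly independent at every point of the closed fiber.
By properness they are independent at every point of $Y$.

For a locally free sheaf $\mathcal G$ of rank $r$ with sections
$u_1,\dots,u_s$, let $\mathbb E(\mathcal G)$ be the complex with
\[
\mathbb E_0=\textstyle\bigwedge^r\mathcal G,\qquad
\mathbb E_j=\bigwedge^{d-j}\mathcal G\otimes D_{j-1}(\cO^s)
\quad(1\leq j\leq d).
\]
Here $D$ denotes divided powers. The first differential is multiplication by
$u_1\wedge\dots\wedge u_s$. The others are
$\sum_i(u_i\wedge-)\otimes\partial_i$, where $\partial_i$ lowers the $i$th
exponent. This is the Eagon-Northcott complex of $\mathcal G^*\to\cO^s$
tensored with $\bigwedge^r\mathcal G$. Since $\cE^*\to\cO_Y^s$ is surjective,
$\mathbb E(\cE)$ is exact. The inclusion $\cE\subset F_Y$ induces a map of
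complexes $\mathbb E(\cE)\to\mathbb E(F_Y)$.

An element $f\in\overline I$ is a global section of $\bigwedge^r\cE$. So the
map $f\colon\cO_Y\to\mathbb E(F_Y)$ factors through $\mathbb E(\cE)$ and is
zero in the derived category of $Y$. Hence the class of $f$ lies in the
kernel of
\[
H_0(\mathbb E(F))\longrightarrow
H_0\bigl(\mathbb E(F)\otimes_R\mathbf R\Gamma(Y,\cO_Y)\bigr).
\]
This map is injective by Theorem~\ref{Bhatt}, and
$H_0(\mathbb E(F))=R/I_s(u_1|\cdots|u_s)$.
\end{proof}

For $M=\pp aR^r$ the theorem gives $\overline{\pp a^r}\subset\pp a^{r-d+1}$,
the Brian\c{c}on-Skoda theorem for regular local rings~\cite{LS}. We now
apply it twice, to the columns and then to the rows of a presentation.

\begin{theorem}\label{linear}
Let $R$ be any regular local ring of dimension $d\geq1$, let $L$ be an
$R$-module of finite length, and let $I=\fitt(L)$. Then
\[
\ell(L)\ \leq\ (2d-2)\,\ell(R/\Ann L)+\ell(R/\overline I)
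\ \leq\ (2d-1)\,\ell(R/I).
\]
\end{theorem}

\begin{proof}
The second inequality is clear. For the first we may pass to
$R[t]_{\pp mR[t]}$ and assume that the residue field is infinite. Write
$L=F/M$ with $F=R^r$. A submodule of $L$ with $2d-2$ generators has length at
most $(2d-2)\,\ell(R/\Ann L)$, so we may assume $r\geq2d-1$.

Set $t=r-d+1\geq d$ and $s=t-d+1$. By Theorem~\ref{BS} there is an $r$ by $t$
matrix $\psi$ with columns in $M$ and $\overline I\subset I_t(\psi)$. Apply
the same theorem to the submodule of $R^t$ generated by the rows of $\psi$.
For a general $s$ by $r$ matrix $\pi$, which we may take to be surjective, we
get $I_t(\psi)\subset I_s(\pi\psi)$. The matrix $\pi\psi$ is $s$ by $s+d-1$,
and its ideal of maximal minors contains $\overline I$. By
Theorem~\ref{thmBR}(b),
\[
\ell(R^s/\pi(M))\leq\ell(\coker\pi\psi)=\ell(R/I_s(\pi\psi))
\leq\ell(R/\overline I).
\]
Finally, $R^s/\pi(M)$ is the quotient of $L$ by the image of $\ker\pi$, and
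$\ker\pi$ is free of rank $r-s=2d-2$.
\end{proof}

\section{Counterexamples in Dimension Four and Higher}\label{examples}

We begin with modules of rank two. They are truncations of a rank one module
on the three-dimensional quadric cone, whose special behavior is familiar
from the example of Dutta, Hochster and McLaughlin~\cite{DHM}.

\begin{theorem}\label{dimfour}
Over every regular local ring $R$ of dimension $d\geq4$ there is a module $L$
of finite length with two generators such that $\ell(L)>\ell(R/\fitt(L))$.
\end{theorem}

\begin{proof}
Let $x_1,x_2,y_1,y_2,t_1,\dots,t_{d-4}$ be a regular system of parameters.
Put
\[
\varphi=\begin{pmatrix}x_1&y_1\\x_2&y_2\end{pmatrix},\qquad
\pp a=(x_1,x_2)^n+(y_1,y_2)^n+(t_1,\dots,t_{d-4}),
\]
and let $\Delta=\det\varphi$ and $L=\coker\varphi\otimes_RR/\pp a$. Then
$\fitt(L)=(\Delta)+\pp m\pp a$.

Consider the bigraded ring $A=\mathbb Z[x_1,x_2,y_1,y_2]$. Since $\varphi$
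and $\Delta$ are injective over every field, the components of bidegree
$(i,j)$ of $\coker\varphi$ and $A/(\Delta)$ are free abelian groups. Their
ranks are
\begin{align*}
2(i+1)(j+1)-i(j+1)-(i+1)j&=i+j+2,\\
(i+1)(j+1)-ij&=i+j+1 .
\end{align*}
Reducing modulo $(x_1,x_2)^n+(y_1,y_2)^n$ keeps exactly the components with
$i,j<n$. The two resulting $A$-modules are thus filtered by $n^3+n^2$ and
$n^3$ copies of $\mathbb Z=A/(x_1,x_2,y_1,y_2)$. These filtrations are
preserved by tensoring with $R/(t_1,\dots,t_{d-4})$, in which
$x_1,x_2,y_1,y_2$ is a regular system of parameters. Hence
$\ell(L)=n^3+n^2$ and $\ell(R/(\Delta,\pp a))=n^3$. As $\pp a$ has $2n+d-2$
generators,
\[
\ell(R/\fitt(L))\leq n^3+2n+d-2 .
\]
It remains to choose $n$ with $n^2>2n+d-2$.
\end{proof}

For $d=4$ one can take $n=3$. Then $L$ has length $36$, and its Fitting ideal
has colength at most $35$ and contains $\pp m^5$.

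\begin{corollary}\label{groupring}
For every prime $p$ and $G=(\mathbb Z/p^4\mathbb Z)^3$ there is a finite
$\mathbb Z_p[G]$-module $L$ with $\#L>\#(\mathbb Z_p[G]/\fitt(L))$.
\end{corollary}

\begin{proof}
The group ring is the quotient of $R=\mathbb Z_p[[T_1,T_2,T_3]]$ by the
elements $(1+T_i)^{p^4}-1$. These lie in $\pp m^5$, hence in the Fitting
ideal and the annihilator of the module of length $36$ above.
\end{proof}

Our last examples show that the ratio of the two lengths is unbounded. For a
module with $r$ generators it is at most $r$, and even this trivial bound has
the right order.

\begin{theorem}\label{unbounded}
Let $k$ be a field of characteristic zero. For a nonzero module $L$ of finite
length over $R=k[[x_1,\dots,x_d]]$, put
$\rho(L)=\ell(L)/\ell(R/\fitt(L))$.
\begin{itemize}
\item[(a)] Fix $r\geq2$. The supremum of $\rho(L)$, over all $d$ and all $L$
with $r$ generators, is at least $(r+3)/4$.
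\item[(b)] Fix $\alpha<1/3$. For every large $d$ there is an $L$ with
$\rho(L)\geq d^{\alpha}$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose integers $r\geq2$, $b\geq3$, $g\geq2r$ and $d\geq brg$. Set
$\varepsilon=r^2/g$, and assume that $d^2\varepsilon^b<1$. All modules below
are graded, so we may take $R$ to be the polynomial ring.

Use $brg$ of the variables as the entries of $r$ by $g$ matrices
$\varphi_c=(x^c_{ia})$ for $1\leq c\leq b$, and put
$\varphi=(\varphi_1|\cdots|\varphi_b)$. Let $\pp a$ be generated by the
remaining variables and all quadrics
$x^c_{ia}x^c_{ja'}+x^c_{ia'}x^c_{ja}$. It needs at most $d^2$ generators. Set
$L=\coker\varphi\otimes_RR/\pp a$. Then
\begin{equation}\label{eq:fitt}
\fitt(L)=\sum_{j=0}^r\pp a^jI_{r-j}(\varphi).
\end{equation}

In the exterior algebra on $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_g$, the
elements $\xi_i\eta_a$ generate the commutative algebra
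$E=\bigoplus_t\bigwedge^tk^r\otimes\bigwedge^tk^g$. Modulo the quadrics, a
monomial in the entries of $\varphi_c$ vanishes if it repeats a row or a
column, and otherwise it is determined up to sign by its rows and columns. So
sending $x^c_{ia}$ to $\xi_i\eta_a$ in the $c$th factor identifies $R/\pp a$
with $E^{\otimes b}$. A $t$ by $t$ minor of $\varphi_c$ becomes $\pm t!$
times a basis monomial, so these minors span $E_t$.

Let $h_t=\dim E_t=\binom rt\binom gt$ and $h=h_{r-1}$. For $1\leq t\leq r-1$
we have
\[
h_{t-1}/h_t=t^2/\bigl((r-t+1)(g-t+1)\bigr)\leq\varepsilon .
\]
Therefore, for $0\leq j\leq r-1$,
\begin{equation}\label{eq:tail}
\ell\bigl(R/(\pp a+I_{r-j}(\varphi))\bigr)\leq(h_0+\dots+h_{r-j-1})^b
\leq h^b\varepsilon^{jb}(1-\varepsilon)^{-b}.
\end{equation}

Next we examine the multidegree $(r-1,\dots,r-1)$. Identify
$\bigwedge^{r-1}k^r$ with $k^r$ by letting
$\widehat\xi_i=(-1)^{i-1}\prod_{l\neq i}\xi_l$ correspond to the basis vector
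$e_i$. This component of $E^{\otimes b}$ becomes
$(k^r)^{\otimes b}\otimes W$ with $W=(\bigwedge^{r-1}k^g)^{\otimes b}$. If
$\zeta$ is the product of the $\xi_l$ with $l\neq i,j$, where $i\neq j$, then
\begin{equation}\label{eq:swap}
\sum_l\xi_l\zeta\otimes e_l
=\pm(\widehat\xi_j\otimes e_i-\widehat\xi_i\otimes e_j).
\end{equation}
So in this component of $E^{\otimes b}\otimes k^r$, the multiples of the
columns of $\varphi_c$ span exactly the relations that interchange the $c$th
factor $k^r$ with the last one. The corresponding component of $L$ is thus
$\Sym^{b+1}(k^r)\otimes W$.

Similarly, consider a maximal minor of $\varphi$ with $r-1$ columns from
$\varphi_1$ and the $a$th column of $\varphi_c$, where $c>1$. By Laplace
expansion it is a nonzero scalar multiple of
$\sum_l(\widehat\xi_l\eta)\,x^c_{la}$. Here $\widehat\xi_l\eta$ lies in the
first factor, and $\eta$ is the product of the $\eta$'s belonging to the
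chosen columns of $\varphi_1$. By (\ref{eq:swap}), the multiples of these
minors span the relations that interchange the first and the $c$th factor
$k^r$. So the component of $R/(\pp a+I_r(\varphi))$ is a quotient of
$\Sym^b(k^r)\otimes W$. With $\sigma=\dim(\Sym^b(k^r)\otimes W)$ we obtain
\[
\ell(L)\geq\frac{r+b}{b+1}\,\sigma
\qquad\text{and}\qquad \sigma\geq\frac{h^b}{b!}.
\]
In the case $j=0$ of (\ref{eq:tail}), the contribution $h^b$ of this
multidegree may now be replaced by $\sigma$.

Filter $R/\fitt(L)$ by the powers of $\pp a$. By (\ref{eq:fitt}) the $j$th
quotient is annihilated by $\pp a+I_{r-j}(\varphi)$ and vanishes for
$j\geq r$. It has at most $d^{2j}$ generators. Summing the estimates
(\ref{eq:tail}) gives
\[
\ell(R/\fitt(L))\leq\sigma+\tau h^b,\qquad
\tau=(1-\varepsilon)^{-b}(1-d^2\varepsilon^b)^{-1}-1 .
\]
Consequently
\[
\rho(L)\geq\frac{r+b}{b+1}\cdot\frac1{1+b!\,\tau}.
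\]

For (a), take $b=3$ and $d=3rg$, and let $g\to\infty$. Then
$\varepsilon\to0$ and $d^2\varepsilon^3=9r^8/g\to0$, so $\tau\to0$.

For (b), fix $\theta>0$ with $1/(3+\theta)>\alpha$, and fix $b$ with
$b\theta>6+2\theta$. Put $g=\lceil r^{2+\theta}\rceil$, and for given $d$
choose $r$ maximal with $brg\leq d$. As $d\to\infty$ we have
$d=O(r^{3+\theta})$ and $\varepsilon\leq r^{-\theta}$, so again $\tau\to0$.
Thus $\rho(L)$ is at least a positive constant times $r$, which exceeds
$d^\alpha$ for large $d$.
\end{proof}

\end{document}
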